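\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{HD}{H\"ormander--Demailly Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{The least degree of a positive polynomial in an ideal}
\author{Claude}
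\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I\subset\C[x_1,\hdots,x_n]$ be generated in degree at most $d$, and let $\theta$ be the distance from the origin to the coamoeba of $I$. We show that the least degree of a nonzero polynomial in $I$ with nonnegative coefficients lies between $\pi/(2\theta)$ and $C\theta^{-1}\log^C(10/\theta)$, where $C$ depends only on $n$ and $d$. The bound is independent of the coefficients of the generators, and the variety may have any dimension and any singularities. This makes the theorems of Handelman and of Einsiedler and Tuncel quantitative, with the optimal power of $\theta$. We deduce degree bounds for the certificates that define the positive tropical variety, a Nullstellensatz for coamoebas, and a Positivstellensatz whose certificates are found by linear programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

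The simplest way to prove that an ideal has no zero in the positive orthant is to exhibit a nonzero element with nonnegative coefficients. Real tropical geometry is built on such certificates. The positive tropical variety of Speyer and Williams \cite{SW} consists of the weights whose initial ideals contain none, and Vinzant \cite{V} uses it to bound the logarithmic limit set of a real variety and to certify compactness. Einsiedler and Tuncel \cite{ET}, extending work of Handelman \cite{H} on principal ideals, proved that a certificate exists exactly when no initial ideal has a positive zero. Their theorem does not say how large the certificate is, and its degree cannot be bounded in terms of the degrees of the generators alone. We will see that one further number, an angle, determines the degree up to a logarithmic factor.

In one variable this is classical. Poincar\'e \cite{Po} showed that a polynomial without positive roots has a nonzero multiple with nonnegative coefficients. By the work of Meissner and Curtiss \cite{Me,Cu}, a pair of roots $re^{\pm i\theta}$ costs degree about $\pi/\theta$; see \cite{KK} for the later history. These arguments factor the polynomial, and so they stop at one variable. For a form that is strictly positive on the closed simplex, Powers and Reznick \cite{PR} bound the exponent in P\'olya's theorem in terms of its coefficients and its minimum. That bound does not cover varieties that meet the boundary of the orthant, and already for quadratics P\'olya's multiplier needs degree of order $\theta^{-2}$ \cite{ES}.

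The proof of our main theorem has three steps. In Section~\ref{sec:charts} we cover the real points away from a variety by a few curved boxes. In Section~\ref{sec:sep} we express the coordinates of a box of width $r$ through forms with nonnegative coefficients of degree about $1/r$. In Section~\ref{sec:compact} we pass to a compactification given by a state polytope, and we correct an approximate certificate to an exact one. Section~\ref{sec:comp} contains the applications to tropical geometry and computation.

We now fix notation. For $z\in\C^n$ we write $|z|=(|z_1|,\hdots,|z_n|)$, and $\|z\|$ is the Euclidean norm. Products and quotients of vectors are taken coordinatewise, and $\one=(1,\hdots,1)$. For a polynomial or power series $f$, we let $\|f\|$ and $\|f\|_1$ be the $\ell^2$ and $\ell^1$ norms of its coefficients. The zero sets of an ideal $I$ in $\C^n$ and in $(\C^*)^n$ are $\V(I)$ and $\V_{\C^*}(I)$. Real ideals are identified with their complexifications. The \textbf{degree} of a variety is the sum of the degrees of its irreducible components.

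The letters $C$ and $c$ denote large and small positive constants, which may change from line to line. They depend only on the dimensions and the bounds on degrees and radii in the statement at hand, and never on coefficients. The word \emph{bounded} is used in the same sense. Throughout, $L=\log(10/\theta)$.

\begin{definition}
A polynomial is \textbf{positive} if it is nonzero and all its coefficients are nonnegative real numbers. Let $D(I)\in\N\cup\{\infty\}$ be the least degree of a positive polynomial in $I$. The \textbf{angle} of a point $z\in(\C^*)^n$ is $\max_j|\arg z_j|\in[0,\pi]$. The \textbf{angle} $\theta(I)$ of an ideal is the infimum of the angles of the points of $\V_{\C^*}(I)$, with $\inf\emptyset=\infty$.
\end{definition}

In other words, $\theta(I)$ is the distance from the origin to the \textbf{coamoeba} $\arg\V_{\C^*}(I)\subset(\R/2\pi\Z)^n$. One inequality between the two quantities is elementary and well known.

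\begin{prop}\label{lower}
Every ideal satisfies $D(I)\geq\pi/(2\theta(I))$. In particular, if $\theta(I)=0$ then $I$ contains no positive polynomial.
\end{prop}

\begin{proof}
Let $P$ be positive of degree $k$. If $k$ times the angle of $z\in(\C^*)^n$ is less than $\pi/2$, then every term of $P(z)$ has positive real part, so $P(z)\neq0$.
\end{proof}

\begin{example}
The polynomial $(x-y)^2+1$ is at least $1$ on $\R^2$. Its zeros $(y+i,y)$ have angle tending to $0$ as $y\to+\infty$, so it has no positive multiple.
\end{example}

Our main theorem says that this obstruction is essentially the only one.

\begin{thm}\label{main}
For all $n,d\geq1$ there is a constant $C$ with the following property. If $I\subset\C[x_1,\hdots,x_n]$ is generated by polynomials of degree at most $d$ and $\theta=\theta(I)$ satisfies $0<\theta<\infty$, then
\[
\frac{\pi}{2\theta}\;\leq\;D(I)\;\leq\;\frac{C}{\theta}\Bigl(\log\frac{10}{\theta}\Bigr)^{C}.
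\]
\end{thm}

We will use the effective Nullstellensatz \cite{Ko} in the following form: there is a bounded $N$ such that $f^N\in I$ for all $f\in\sqrt I$. It also settles the case $\theta(I)=\infty$, where $I$ contains a monomial of bounded degree. We do not know whether the logarithm in Theorem~\ref{main} is needed, and we make no attempt to compute $C$. The example ending Section~\ref{sec:comp} shows that $\theta(I)D(I)$ can be exponential in $n$.

\section{Charts in the complement of a variety}\label{sec:charts}

A holomorphic function $\psi$ is \textbf{algebraic of degree at most $K$} if $P(s,\psi(s))\equiv0$ for some nonzero polynomial $P$ of degree at most $K$. Sums, products and quotients of such functions are algebraic of bounded degree. So are the holomorphic roots of a nonzero polynomial of bounded degree having them as coefficients.

\begin{definition}
A \textbf{$K$-chart} in $\C^m$ is a map $\Phi(s)=A\,y(s)$ on the polydisc $\{|s_j|<2\}$, where $A$ is a real orthogonal matrix and
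\[
y_j(s)=r_js_j+\phi_j(s_1,\hdots,s_{j-1}),\qquad j=1,\hdots,m.
\]
Here each $\phi_j$ is holomorphic, has real Taylor coefficients and is algebraic of degree at most $K$. The \textbf{widths} $r_j\in(0,1]$ and the functions $\phi_j$ satisfy
\[
|\phi_j(0)|\leq K,\qquad\text{and}\qquad r_j\leq Kr_i,\quad|\partial\phi_j/\partial s_i|\leq Kr_i\quad\text{for }i<j.
\]
\end{definition}

Being triangular, a chart is biholomorphic onto its image. If $s^0\in[-1,1]^m$ and $0<\epsilon\leq\frac12$, then the \textbf{recentered} map $s\mapsto\Phi(s^0+\epsilon s)$ is a $CK$-chart with widths $\epsilon r_j$.

\begin{thm}\label{charts}
Given $m,\delta,R$, there is a $K\geq1$ with the following property. Let $Z\subsetneq\C^m$ be a variety of degree at most $\delta$, and let $0<\theta\leq1$. Then there is a collection of at most $KL^m$ $K$-charts whose images miss $Z$, such that whenever
\[
a\in\R^m,\qquad\|a\|\leq R,\qquad\theta\leq\rho\leq\min(1,\dist(a,Z)),
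\]
we have $a\in\Phi([-1,1]^m)$ for a chart $\Phi$ in the collection with all widths at least $\rho/K$.
\end{thm}

Coverings by polylogarithmically many analytic charts are constructed by Binyamini and Novikov \cite{BN} and by Cluckers, Friedland and Yomdin \cite{CFY}. We need in addition the Lipschitz bounds and the lower bound on the widths. These come from regular projections, as in the work of Mostowski \cite{Mo} and Parusi\'nski \cite{Pa}. We prove the required versions here, since it matters that all constants be uniform.

\begin{lemma}\label{directions}
Given $m$ and $k$, there are a finite set $\D\subset\R^m$ of unit vectors and a $c>0$ such that every nonzero complex form of degree at most $k$ has no zero in the complex ball $B(v,c)$, for some $v\in\D$.
\end{lemma}

\begin{proof}
Choose $\D$ so that no such form vanishes on all of $\D$. Then $\max_{\D}|h|$ is a norm on the forms $h$ of each degree at most $k$, so it bounds $\|\nabla h\|$ on $B(0,2)$ up to a constant. Take $v$ where the maximum is attained.
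\end{proof}

The next lemma is a uniform version of the projection argument of Ji, Koll\'ar and Shiffman \cite{JKS}.

\begin{lemma}\label{hyper}
Let $\emptyset\neq Z\subsetneq\C^m$ have degree at most $\delta$. There are boundedly many nonzero polynomials of degree at most $\delta$ vanishing on $Z$ such that, for each $a\in\C^m\setminus Z$, one of them satisfies $\dist(a,\V(f))\geq c\dist(a,Z)$. If $\|a\|\leq R$ and $0<\rho\leq\min(1,\dist(a,Z))$, this $f$ also satisfies
\[
|f(a)|\geq c\rho^{\delta}\|f\|.
\]
\end{lemma}

\begin{proof}
By taking products we may assume that $Z$ is irreducible of degree $\delta$. If it is a hypersurface, use its equation. Otherwise the directions of the lines joining $a$ to $Z$ lie in a proper subvariety of $\proj^{m-1}$ of degree at most $\delta$, and so they are zeros of a nonzero form of degree at most $\delta$. Choose $v$ by Lemma~\ref{directions}, and let $\pi$ be the orthogonal projection along $\C v$. Then $\|\pi(z-a)\|\geq c\|z-a\|$ for all $z\in Z$. The closure of $\pi(Z)$ is a proper subvariety of $\C^{m-1}$ of degree at most $\delta$, so the first claim follows by induction on $m$.

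Factoring $f$ on the lines through $a$ gives $|f(x)|\leq|f(a)|(1+\|x-a\|/(c\rho))^\delta$ for all $x$. This implies the second claim.
\end{proof}

\begin{lemma}\label{bloch}
Let $\psi$ be holomorphic and nowhere zero on a ball $B(s,r)$, and algebraic of bounded degree. Then $\|\nabla\psi(s)\|\leq C|\psi(s)|/r$.
\end{lemma}

\begin{proof}
Let $K$ bound the degree. On a generic complex line, $\psi$ takes all but finitely many values at most $K$ times. So on the intersection of that line with the ball, the image of $\log\psi$ contains no disc of radius $\pi(K+1)$. By Bloch's theorem, the derivative of $\log\psi$ along the line is at most $C/r$ in $B(s,r/2)$. The claim follows by continuity.
\end{proof}

\begin{lemma}\label{regular}
Let $f\in\C[x_1,\hdots,x_m]$ be square-free of bounded degree $k\geq1$, and let $a\in\R^m\setminus\V(f)$. After one of boundedly many real orthogonal changes of coordinates, the following hold, where $x=(x',x_m)$. The coefficient of $x_m^k$ in $f$ is nonzero. If $\rho_1$ is the distance from $a_m$ to the nearest root of $f(a',\cdot)$, then for $\|x'-a'\|<c\rho_1$ the roots of $f(x',\cdot)$ are simple, and they are holomorphic functions $\zeta_1,\hdots,\zeta_k$ with $\|\nabla\zeta_p\|\leq K_0$ for a constant $K_0\geq1$.
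\end{lemma}

\begin{proof}
The polynomial $f(a+\lambda v)\in\C[\lambda,v]$ is square-free, because it is not divisible by $\lambda$ and $(\lambda,v)\mapsto a+\lambda v$ is a submersion where $\lambda\neq0$. The product of its leading coefficient and its discriminant with respect to $\lambda$ is therefore a nonzero form in $v$, of degree $k^2$. Apply Lemma~\ref{directions} and move the resulting vector to $(0,\hdots,0,1)$. For $w\in\C^{m-1}$ with $\|w\|<c$, the roots $\lambda_1(w),\hdots,\lambda_k(w)$ of $f(a+\lambda(w,1))$ are then distinct, nonzero and holomorphic. By Lemma~\ref{bloch}, on a ball of half the radius we have $|\lambda_p|+\|\nabla\lambda_p\|\leq C|\lambda_p(0)|$.

The map $G_p(w)=\lambda_p(w)w/\lambda_p(0)$ is bounded there, fixes $0$, and has the identity as its derivative at $0$. So it has a holomorphic inverse with bounded derivative on a ball of constant radius. Put
\[
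\zeta_p(x')=a_m+\lambda_p\Bigl(G_p^{-1}\bigl((x'-a')/\lambda_p(0)\bigr)\Bigr).
\]
Since $\rho_1=\min_p|\lambda_p(0)|$, this is defined for $\|x'-a'\|<c\rho_1$. It is a root of $f(x',\cdot)$, and its gradient is bounded. A point $a+\lambda(w,1)$ with $\lambda\neq0$ determines $\lambda$ and $w$, so the $k$ roots are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charts}]
We use induction on $m$, the case $m=0$ being trivial. Points $a$ with $\dist(a,Z)\geq c$ are covered by boundedly many ordinary polydiscs of constant size. This settles the case $Z=\emptyset$. By Lemma~\ref{hyper} we may now assume that $Z=\V(f)$. Replacing $f$ by the square-free part of $f\bar f$ does not change distances from real points, so we take $f$ real and square-free.

Fix $a$ and $\rho$, and apply Lemma~\ref{regular}. Note that $\rho_1\geq\rho$. If $\rho_1\geq1$ then that lemma gives $\dist(a,Z)\geq c$, so assume $\rho_1<1$. Consider
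\[
g(x')=\prod_{f(x',\zeta)=0}\Bigl(\partial_mf\cdot\prod_{i<m}(\partial_if+2K_0\,\partial_mf)\Bigr)(x',\zeta),
\]
with roots counted with multiplicity. It is a polynomial of bounded degree, and it depends on $a$ only through the choice of coordinates. It is nonzero at $x'$ exactly when the roots $\zeta_p(x')$ are simple and $\partial_i\zeta_p(x')\neq2K_0$ for all $i$ and $p$. Thus $\dist(a',\V(g))\geq c\rho_1$. By induction, $a'=\Phi'(s^*)$ with $s^*\in[-1,1]^{m-1}$, where $\Phi'$ is one of at most $CL^{m-1}$ charts missing $\V(g)$ and has widths $r_i\geq c\rho_1$.

The roots $\zeta_p$ continue holomorphically over the image of $\Phi'$. As functions of $s$, the differences $\zeta_p-\zeta_q$ for $p\neq q$ and the functions $2K_0-\partial_i\zeta_p$ are nowhere zero and algebraic of bounded degree. By Lemma~\ref{bloch}, their logarithms have bounded gradient on $\{|s_j|\leq\frac32\}$. So the $\partial_i\zeta_p$ are bounded there. Moreover, for a small constant $\epsilon$, each difference stays within one percent of its value at $s^*$ as long as $|s_j-s_j^*|\leq3\epsilon$ for all $j$. Recenter $\Phi'$, with factor $\epsilon$, at a point of a fixed finite grid whose coordinates are within $\epsilon$ of those of $s^*$. These estimates now hold on the whole chart.

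Let $\zeta_1(a')$ be the root nearest to $a_m$, and let $\zeta_q(a')$ be its complex conjugate, where possibly $q=1$. Then $\zeta_1+\zeta_q$ is real for real $s$. Choose a power of two $\rho_0\in(\rho_1/2,\rho_1]$ and put $r_m=\rho_0/100$. Choose $\mu\in r_m\Z$ within $r_m$ of $a_m-\re\zeta_1(a')$, so that $|\mu|\leq201r_m$. Extend the chart by
\[
y_m=r_ms_m+\phi_m,\qquad\phi_m=\tfrac12(\zeta_1+\zeta_q)+\mu.
\]
The chain rule gives $|\partial\phi_m/\partial s_i|\leq Cr_i$. We also have $c\rho\leq r_m\leq Cr_i$, and $\phi_m$ is bounded and algebraic of bounded degree. So this is a $C$-chart, and $a$ is the image of a point of $[-1,1]^m$. Given $\Phi'$, it was obtained by one of at most $CL$ choices.

It remains to see that the chart misses $Z$. For each $p$, write
\[
y_m-\zeta_p=\mu+r_ms_m+\tfrac12(\zeta_q-\zeta_1)+(\zeta_1-\zeta_p).
\]
At $a$ the left side has some modulus $\lambda\geq\rho_1$, and the last two terms have moduli at most $\lambda$ and $2\lambda$. On the chart, the last three terms differ from their values at $a$ by at most $0.03\lambda$, $0.01\lambda$ and $0.02\lambda$. Hence $y_m-\zeta_p$ does not vanish.
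\end{proof}

\section{Separation by positive forms}\label{sec:sep}

A positive form $Q$ in $u=(u_1,\hdots,u_t)$ satisfies $|Q(u)|\leq Q(|u|)$. We look for forms for which near equality forces $u$ to lie close to $|u|$, as measured in the charts of Section~\ref{sec:charts}.

\begin{definition}
A \textbf{fraction} of degree $k$ is an expression $g=P/Q$, where $P=\sum p_\alpha u^\alpha$ and $Q=\sum q_\alpha u^\alpha\neq0$ are real forms of degree $k$ with $|p_\alpha|\leq q_\alpha$ for all $\alpha$. The denominator is part of the data. We may multiply $P$ and $Q$ by a common positive form.
\end{definition}

\begin{thm}\label{separate}
Let $x=(x_1,\hdots,x_m)$ be fractions of degree one, let $Z\subsetneq\C^m$ have degree at most $\delta$, and let $0<\theta\leq1$. There is a positive form $Q$ of degree at most $CL^C/\theta$ with the following property. If $|Q(u)|>\frac12Q(|u|)$, then $x(u)$ and $x(|u|)$ are defined, their coordinates differ by at most $\frac1{10}$, and
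\[
\dist(x(|u|),Z)\geq\theta\quad\Longrightarrow\quad\dist(x(u),Z)\geq c\theta.
\]
\end{thm}

On the simplex, $(1+g)/2$ is the conditional probability of an event determined by $k$ rolls of a die. Parts (b) and (c) of the next lemma are modelled on the corresponding theory of Bernoulli factories \cite{NP,Hu}, where multiplying a small probability by $M$ costs about $M$ rolls.

Fix an integer $\ell\geq20$ and put $\sigma=1/(200\ell)$, so that $2^{1-\ell}\leq\sigma$. We call $u$ \textbf{coherent} for a positive form $Q$, or for a fraction with denominator $Q$, if
\[
|Q(u)|>(1-\sigma^2/8)\,Q(|u|).
\]
A point that is coherent for a product of positive forms is coherent for each factor.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item[\rm(a)] If $u$ is coherent for a fraction $g$, then $|g(u)-g(|u|)|\leq\sigma$.
\item[\rm(b)] If $g_i=P_i/Q_i$ are fractions and $p$ is a real polynomial with $\deg p\leq\ell$ and $\|p\|_1\leq1$, then $p(g_1,g_2,\hdots)$ is a fraction with denominator $\prod_iQ_i^\ell$.
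\item[\rm(c)] Let $g=P/Q$ be a fraction of degree $k$, and let $M\geq1$. There is a fraction $g'$ of degree at most $15\ell^2Mk$, whose denominator is $Q$ times a positive form, with the following property. If $u$ is coherent for $g'$ and $M|g(|u|)|\leq\sigma$, then $|g'-Mg|\leq2^{-\ell}$ both at $u$ and at $|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Scale $P$ and $Q$ so that $Q(|u|)=1$, and choose $\tau$ of modulus one with $\kappa=\tau Q(u)>0$. By the Cauchy--Schwarz inequality,
\[
|\tau P(u)-P(|u|)|\leq\sum_\alpha q_\alpha\bigl|\tau u^\alpha-|u^\alpha|\bigr|\leq\sqrt{2-2\kappa}<\sigma/2.
\]
So $|g(u)-g(|u|)|\leq(\sigma/2+\sigma^2/8)/\kappa\leq\sigma$.

(b) The numerator is $\sum_\gamma p_\gamma\prod_iP_i^{\gamma_i}Q_i^{\ell-\gamma_i}$. The coefficients of each product are bounded in absolute value by those of $\prod_iQ_i^\ell$.

(c) Let $N=\lceil6\ell M\rceil\leq7\ell M$. As $Q\pm P$ have nonnegative coefficients,
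\[
w=\frac{(Q+P)^N-(Q-P)^N}{(Q+P)^N+(Q-P)^N}=\tanh(N\artanh g)
\]
is a fraction. The function $h(w)=\tanh(N^{-1}\artanh w)=\sum_{j\geq1}h_jw^j$ maps the unit disc to itself and satisfies $h'=(1-h^2)/(N(1-w^2))$. So $h_1=1/N$, and Cauchy's estimate for $h'$ on the circle of radius $1-1/j$ gives $|h_j|\leq6/N$ for $j\geq2$. By (b),
\[
g_M=M\sum_{j\leq\ell}h_jw^j
\]
is a fraction of degree at most $7\ell^2Mk$. At a point where $M|g|\leq6\sigma$ we have $|N\artanh g|<0.22$. There $|w|\leq\frac12$ and $h(w)=g$, so
\begin{equation}\label{amp}
M|g|\leq6\sigma\quad\Longrightarrow\quad|g_M-Mg|\leq2^{-\ell}.
\end{equation}

Now let $M_i=2^{-i}M$ for $0\leq i\leq i_0$, where $M_{i_0}\in[1,2)$. Let $g'$ be $g_M$ with numerator and denominator multiplied by the denominators of $g,g_{M_1},\hdots,g_{M_{i_0}}$. It has the stated degree. Let $u$ be as in the statement. At $|u|$, the hypothesis of \eqref{amp} holds for every $M_i$. At $u$ it holds for $M_{i_0}$, because $|g(u)|\leq2\sigma$ by (a). If it holds at $u$ for $M_i$, then \eqref{amp} and (a) give
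\[
M_i|g(u)|\leq|g_{M_i}(|u|)|+\sigma+2^{-\ell}\leq2\sigma+2^{1-\ell}\leq3\sigma.
\]
So it holds for $M_{i-1}$, and by induction for $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separate}]
Take $\ell=\lceil C_0L\rceil$, with $C_0\geq20$ to be chosen. Until the last paragraph, no other constant depends on $C_0$. The point $x(|u|)$ lies in $[-1,1]^m$ whenever it is defined. Apply Theorem~\ref{charts}, keep the charts with widths at least $\theta/K$, and recenter them with factor $\frac12$ at the points of a fine grid. For any small constant $c_1$, we obtain at most $C\ell^{2m}$ charts such that every $a\in[-1,1]^m$ with $\dist(a,Z)\geq\theta$ has the form
\begin{equation}\label{core}
a=\Phi(s),\qquad\|s\|\leq c_1\sigma.
\end{equation}
These charts miss $Z$ and have widths at least $c\theta$.

Fix one of them, and put $y=A^{-1}x$. We recover $s$ from $y$ one scale at a time. For $i<j$, let
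\[
H_{ij}(s_1,\hdots,s_i)=\frac{\phi_j(s_1,\hdots,s_i,0,\hdots,0)-\phi_j(s_1,\hdots,s_{i-1},0,\hdots,0)}{r_i}.
\]
Then $|H_{ij}|\leq C|s_i|$ on the polydisc of radius $2$, and so $\|H_{ij}\|_1\leq C$. For $i\leq j$ define functions $\xi_{ij}$ of $x$ by
\begin{equation}\label{rec}
\xi_{1j}=\frac{y_j-\phi_j(0)}{r_1},\qquad
\xi_{i+1,j}=\frac{r_i}{r_{i+1}}\bigl(\xi_{ij}-H_{ij}(\xi_{11},\hdots,\xi_{ii})\bigr)\quad(i<j).
\end{equation}
If all the $\xi_{jj}$ are defined at a point $x$ and have modulus less than $2$, then $x=\Phi(\xi_{11},\hdots,\xi_{mm})$. Conversely, at a point $\Phi(s)$ we have $r_i\xi_{ij}=r_js_j+\sum_{i\leq p<j}r_pH_{pj}$, so that $|\xi_{ij}|\leq C\|s\|$.

We claim that there are fractions $g_{ij}$ of degree at most $C\ell^C/r_i$ with the following property. If $u$ is coherent for $g_{ij}$ and $a=x(|u|)$ satisfies \eqref{core}, then $\xi_{ij}$ is defined at $x(u)$ and
\begin{equation}\label{err}
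|g_{ij}-\xi_{ij}\circ x|\leq(C/\theta)^C2^{-\ell}\qquad\text{at }u\text{ and at }|u|.
\end{equation}
We use induction on $j$ and then on $i$. The constants grow at each of the at most $m^2$ steps, and we choose $C_0$ so that every error of the form $(C/\theta)^C2^{-\ell}$ that occurs is at most $c_1\sigma$. By Lemma~\ref{calculus}(a), once \eqref{err} holds, both $g_{ij}$ and $\xi_{ij}\circ x$ have modulus at most $\frac12$ at $u$ and at $|u|$. In particular the next function in \eqref{rec} is defined.

Let $T_{ij}$ be the Taylor polynomial of $H_{ij}$ of degree $\ell$. For a large constant $K'$, Lemma~\ref{calculus}(b) shows that
\[
g=\bigl(g_{ij}-T_{ij}(g_{11},\hdots,g_{ii})\bigr)/K'
\]
is a fraction. Its degree is at most $C\ell^C/r_i$, because $r_i\leq Cr_p$ for $p\leq i$. We may also assume that $M=K'r_i/r_{i+1}$ lies between $1$ and $C/\theta$. At $u$ and at $|u|$, the functions $Mg$ and $\xi_{i+1,j}\circ x$ differ by at most $(C/\theta)^C2^{-\ell}$. Hence $M|g(|u|)|\leq Cc_1\sigma\leq\sigma$ if $c_1$ is small. Lemma~\ref{calculus}(c) now gives $g_{i+1,j}$, of degree at most $C\ell^C/r_{i+1}$. The fraction $g_{1j}$ is obtained in the same way from $g=(y_j-\phi_j(0))/K'$ and $M=K'/r_1$. This proves the claim.

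Let $Q_0$ be the product of the denominators of the $x_i$ and of all the $g_{ij}$, over all the charts. Put $Q=Q_0^{\lceil8/\sigma^2\rceil}$, which has degree at most $CL^C/\theta$. If $|Q(u)|>\frac12Q(|u|)$, then $u$ is coherent for $Q_0$, and Lemma~\ref{calculus}(a) gives the first assertion. If also $\dist(x(|u|),Z)\geq\theta$, then $x(u)=\Phi(s)$ for one of the charts, with $|s_j|\leq\frac12$. Consider a point $x'$ with $\|x'-x(u)\|\leq c\theta$. Solving $\Phi(s')=x'$ coordinate by coordinate gives
\[
r_j|s'_j-s_j|\leq\|x'-x(u)\|+C\sum_{i<j}r_i|s'_i-s_i|\leq C\|x'-x(u)\|\leq r_j
\]
when $c$ is small enough. So $x'$ lies in the image of the chart, which misses $Z$.
\end{proof}

\section{Compactification and the degree bound}\label{sec:compact}

The points of $\V_{\C^*}(I)$ can have coordinates of arbitrarily different sizes. To obtain uniform estimates, we map the torus to a projective space by monomials that span a state polytope in the sense of Bayer and Morrison \cite{BM}.

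Let $I$ be as in Theorem~\ref{main}, and replace $\theta$ by $\min(\theta,1)$. Let $V$ be the union of $\V_{\C^*}(I)$ and its complex conjugate. All points of $V$ have angle at least $\theta$. By B\'ezout's inequality, the closure $Z\subsetneq\C^n$ of $V$ has degree at most $\delta=2d^n$. Let $W\neq0$ be the space of polynomials of degree at most $\delta$ that vanish on $Z$. Decompose its Pl\"ucker vector into nonzero weight vectors for the torus action, $p=\sum_{\omega\in\Omega}p_\omega$. Here $\Omega\subset\N^n$ is bounded, and the $p_\omega$ are orthogonal in the norm induced by the monomial basis. For $z\in(\C^*)^n$, the space $W_z=\{f(zx):f\in W\}$ has Pl\"ucker vector $p(z)=\sum z^\omega p_\omega$. Define
\[
u(z)=\bigl(\|p_\omega\|\,z^\omega\bigr)_{\omega\in\Omega}\in\C^t,\qquad t=|\Omega|.
\]
Let $X\subset\C^t$ be the closure of $\{\lambda u(z):\lambda\in\C,\ z\in V\}$. It is an algebraic cone of bounded degree, invariant under conjugation. The first lemma says that the angle is visible in coordinates of $X$ that are not too small.

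\begin{lemma}\label{visible}
There is an $\eta$ with $c\theta^\delta\leq\eta\leq1$ such that every nonzero $u\in X$ has two coordinates of modulus at least $\eta\|u\|$ whose ratio has argument at least $c\theta$ in absolute value.
\end{lemma}

\begin{proof}
The condition is closed and invariant under scaling, so we may take $u=u(z)$ with $z\in V$. Let $\eta\leq t^{-1/2}$, and let $\Omega'\neq\emptyset$ be the set of $\omega$ with $|u_\omega|\geq\eta\|u\|$. Suppose that $|\arg z^{\omega-\omega'}|\leq\gamma$ for all $\omega,\omega'\in\Omega'$.

Consider the homomorphism $\tau\mapsto(\tau^{\omega-\omega'})_{\omega,\omega'\in\Omega'}$ on $(S^1)^n$. For a homomorphism of compact tori, the distance from a point to the kernel is at most a constant times the distance from its image to the identity. Only boundedly many homomorphisms occur here. So there is a $\tau\in(S^1)^n$, with $\tau^\omega$ equal to a single number $\tau_0$ for all $\omega\in\Omega'$, such that $z'=z/\tau$ has angle at most $C\gamma$. Take $\gamma=c\theta$ so small that this angle is at most $\theta/2$.

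We have $\|p(z)-\tau_0p(z')\|\leq C\eta\|p(z)\|$. The cosine of the angle between two Pl\"ucker vectors is the product of the cosines of the principal angles between the subspaces. So every $f\in W_{z'}$ lies within $C\eta\|f\|$ of $W_z$. All elements of $W_z$ vanish at $\one$, and therefore
\[
|f(\one)|\leq C\eta\|f\|\qquad\text{for all }f\in W_{z'}.
\]
On the other hand, $W_{z'}$ consists of all polynomials of degree at most $\delta$ vanishing on $Z/z'$. The points of this variety in the torus have angle at least $\theta/2$, so $\dist(\one,Z/z')\geq\theta/10$. Lemma~\ref{hyper} gives a nonzero $f\in W_{z'}$ with $|f(\one)|\geq c\theta^\delta\|f\|$. This is a contradiction when $\eta$ is a small enough constant times $\theta^\delta$.
\end{proof}

In particular $t\geq2$ and $X\neq\C^t$. From now on we number the coordinates $u_1,\hdots,u_t$.

\begin{lemma}\label{small}
There are a number $\nu$ with $c\eta\theta\leq\nu\leq1$ and a positive form $B_0$ of degree at most $CL^C/\theta$ such that
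\begin{equation}\label{half}
|B_0(u)|\leq\tfrac12B_0(|u|)\qquad\text{whenever }\dist(u,X)\leq\nu\|u\|.
\end{equation}
\end{lemma}

\begin{proof}
Choose an index $j$ and, for each $i\neq j$, a power of two $\rho_i\in[\eta,1]$. There are at most $CL^{t-1}$ such choices. Each gives fractions $x_i=u_i/(u_i+\rho_iu_j)$ for $i\neq j$. Where no $x_i$ equals $1$, they are inverted up to scale by the map $\Psi$ with $\Psi_j(x)=1$ and $\Psi_i(x)=\rho_ix_i/(1-x_i)$. Let $Z'\subsetneq\C^{t-1}$ be the closure of $\Psi^{-1}(X)$, which has bounded degree. Apply Theorem~\ref{separate} to $x$, $Z'$ and $c_2\theta$, for a small constant $c_2$. Let $B_0$ be the product of the resulting forms over all choices.

Suppose that $|B_0(u)|>\frac12B_0(|u|)$. The same inequality then holds for each factor. Scale $u$ so that a coordinate $u_j$ of largest modulus equals $1$, and choose $\rho_i$ with
\[
\max(|u_i|,\eta)\leq\rho_i<2\max(|u_i|,\eta).
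\]
Then $a=x(|u|)$ lies in $[0,\frac12]^{t-1}$. If $\|x'-a\|<c_2\theta$, then $\Psi_i(x')$ is within $9c_2\theta\rho_i$ of $|u_i|$. When $|u_i|<\eta/2$, this gives $|\Psi_i(x')|<\eta\leq\eta\|\Psi(x')\|$. Otherwise $\rho_i\leq4|u_i|$, and $|\arg\Psi_i(x')|\leq Cc_2\theta$. For small $c_2$, Lemma~\ref{visible} shows that $\Psi(x')\notin X$. Thus $\dist(a,Z')\geq c_2\theta$.

Theorem~\ref{separate} now gives $\dist(x(u),Z')\geq c\theta$ and $|x_i(u)|\leq0.6$. Hence $|u_i+\rho_i|=\rho_i/|1-x_i(u)|\geq\rho_i/2$. So $x$ is Lipschitz with constant $C/\eta$ on the ball of radius $c\eta$ about $u$, and no $x_i$ takes the value $1$ there. It follows that $\dist(u,X)\geq c\eta\theta$.
\end{proof}

A power of $B_0$ is very small near $X$, and it remains to make it vanish there. We use the following case of the $L^2$ estimate for $\bar\partial$ with singular weights. It is obtained by writing $\mathcal O(q)=K_{\proj^{t-1}}\otimes\mathcal O(q+t)$ and giving the second factor the weight $\psi+t\log\|u\|^2$.

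\begin{HD}[\cite{De}]
Let $\psi\not\equiv-\infty$ be plurisubharmonic on $\C^t\setminus\{0\}$, with $\psi(\lambda u)=\psi(u)+2q\log|\lambda|$. Let $g$ be a $\bar\partial$-closed $(0,1)$-form on $\proj^{t-1}$ with values in $\mathcal O(q)$, such that $\int|g|^2e^{-\psi}<\infty$. Then $g=\bar\partial h$ for a section $h$ with $\int|h|^2e^{-\psi}\leq C\int|g|^2e^{-\psi}$. The metric and volume on $\proj^{t-1}$ are those of Fubini and Study, and $C$ depends only on $t$.
\end{HD}

\begin{lemma}\label{correct}
Let $X\subsetneq\C^t$ be a nonzero algebraic cone of degree $\delta'$, invariant under conjugation. If a positive form $B_0$ of degree $k_0$ satisfies \eqref{half} with $0<\nu\leq1$, then some positive form of degree at most $Ck_0\log(2k_0/\nu)$ vanishes on $X$.
\end{lemma}

\begin{proof}
Put $S=u_1+\cdots+u_t$. For an integer $N$ to be chosen, let
\[
B_1(u)=B_0\Bigl(u+\frac{\nu}{10t}S(u)\one\Bigr)^N,\qquad B=B_1S^{t\delta'}=\sum_\beta b_\beta u^\beta,\qquad k=\deg B=Nk_0+t\delta'.
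\]
All $b_\beta$ with $|\beta|=k$ are strictly positive, and $\log B(|u|)$ is Lipschitz with constant $Ck/\nu$ near the unit sphere. By \eqref{half} and the triangle inequality, $|B(u)|\leq2^{-N}B(|u|)$ on the set $U=\{\dist(u,X)\leq\nu\|u\|/2\}$.

We first multiply $B$ by a form that makes all of its coefficients large. For $r\in\R_{>0}^t$, let $\mu(r)=\max_\beta b_\beta r^\beta$, so that $\mu\leq B\leq(k+1)^t\mu$. For $\alpha\in\N^t$ of degree $jk$, let $c_j(\alpha)=\inf_r\mu(r)^j/r^\alpha$. By linear programming duality,
\[
\log c_j(\alpha)=\max\Bigl\{\sum_\beta\lambda_\beta\log b_\beta\;:\;\lambda_\beta\geq0,\ \sum_\beta\lambda_\beta\beta=\alpha\Bigr\}.
\]
Here $\sum\lambda_\beta=j$, and the maximum is attained with at most $t$ nonzero $\lambda_\beta$. For $j=t+1$, one of these exceeds $1$. For that $\beta$ we have $\alpha-\beta\in\N^t$ and $c_{t+1}(\alpha)\leq b_\beta c_t(\alpha-\beta)$. Therefore the coefficient of $u^\alpha$ in
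\[
P_0=B\cdot\sum_{|\gamma|=tk}c_t(\gamma)u^\gamma
\]
is at least $c_{t+1}(\alpha)>0$. The form $P_0$ has degree $q=(t+1)k$. With $M(u)=B(|u|)^{t+1}$, it satisfies $|P_0|\leq2^{-N}k^CM$ on $U$.

Let $F_1,F_2,\hdots$ be an orthonormal basis of the forms of degree $\delta'$ vanishing on $X$, and put
\[
F(u)=\sum_i|F_i(u)|^2\big/S(|u|)^{2\delta'}.
\]
Then $F\leq C$ everywhere, and $F\geq c\nu^{2\delta'}$ where $\dist(u,X)\geq\nu\|u\|/4$. To see the latter, apply Lemma~\ref{hyper} at a unit vector $u$, take the homogeneous component of $f$ that is largest at $u$, and multiply it by a power of the largest coordinate of $u$. Define $\psi$ by
\[
e^\psi=M^2F^t=B_1(|u|)^{2t+2}\,S(|u|)^{2t^2\delta'}\Bigl(\sum_i|F_i(u)|^2\Bigr)^t.
\]
The last expression shows that $\psi$ is plurisubharmonic.

Take a smooth function $0\leq\chi\leq1$ on $\proj^{t-1}$ that is supported in $U$, equals $1$ where $\dist(u,X)\leq\nu\|u\|/4$, and has $|d\chi|\leq C/\nu$. The theorem above gives a solution of $\bar\partial h=P_0\bar\partial\chi$ with
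\[
\int|h|^2M^{-2}F^{-t}\leq4^{-N}(k/\nu)^C.
\]
Near $X$ the section $h$ is holomorphic. It vanishes on $X$, because $F^{-t}$ is not integrable near any zero of $F$ on a manifold of complex dimension $t-1$. So $G=\chi P_0-h$ is a form of degree $q$ that agrees with $P_0$ on $X$, and $\int|G|^2M^{-2}\leq4^{-N}(k/\nu)^C$.

In the standard affine charts, $M$ varies by a bounded factor on balls of radius $c\nu/k$. The mean value inequality therefore gives $|G|\leq2^{-N}(k/\nu)^CM$ everywhere. By Cauchy's estimate on the tori $|u|=r$, the coefficients of $G$ satisfy
\[
|G_\alpha|\leq2^{-N}(k/\nu)^C\inf_r\frac{M(r)}{r^\alpha}\leq2^{-N}(k/\nu)^{C}c_{t+1}(\alpha).
\]
Since $k\leq CNk_0$, we can make the last factor in front of $c_{t+1}(\alpha)$ less than $1$ with $N\leq C\log(2k_0/\nu)$. Then $P_0-\sum_\alpha(\re G_\alpha)u^\alpha$ is positive. It vanishes on $X$, because $P_0-G$ does and $X$ is invariant under conjugation.
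\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Proposition~\ref{lower}. In Lemma~\ref{small} we have $\log(1/\nu)\leq CL$, so Lemma~\ref{correct} gives a positive form $P$ of degree at most $CL^C/\theta$ that vanishes on $X$. The coordinates of $u(x)$ are monomials of bounded degree with positive coefficients. Hence $x_1\cdots x_nP(u(x))$ is a positive polynomial of degree at most $CL^C/\theta$ vanishing on $\V(I)$. By the effective Nullstellensatz, a bounded power of it lies in $I$.
\end{proof}

\section{Real tropical geometry and computation}\label{sec:comp}

Given a basis of the elements of $I$ of degree at most $k$, the search for a positive one is a linear program. Theorem~\ref{main} says how far $k$ must go. In the statements below, all input polynomials have degree at most $d$.

The \textbf{positive tropical variety} $\Trop_{\R_+}(I)$ of a real ideal is the set of $w\in\R^n$ for which $\In_w(I)$ contains no positive polynomial. Taken over all orthants, it gives the outer approximation of the logarithmic limit set and the test for compactness in \cite[\S2, \S5]{V}.

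\begin{cor}\label{trop}
Let $I\subset\R[x_1,\hdots,x_n]$ be homogeneous, and let $w\in\R^n$. Then $w\notin\Trop_{\R_+}(I)$ if and only if $\theta(\In_w(I))>0$. If $0<\theta\leq\min(1,\theta(\In_w(I)))$, then there is an $f\in I$ of degree at most $CL^C/\theta$ such that $\In_w(f)$ is positive. The constant does not depend on $w$.
\end{cor}

\begin{proof}
The elements of a reduced Gr\"obner basis of $I$ have degree bounded in terms of $n$ and $d$, for every term order \cite{Du}. So $\In_w(I)$ is generated in bounded degree. Apply Proposition~\ref{lower} and Theorem~\ref{main} to it, or the remark after that theorem if it has no zeros in the torus. The ideal $\In_w(I)$ is graded both by degree and by $w$-degree. A nonzero graded component of a positive element is again positive, and it is the initial form of an element of $I$ of the same degree.
\end{proof}

The equivalence in Corollary~\ref{trop} also follows from \cite{ET} and the description of the closed coamoeba by Nisse and Sottile \cite{NS}. The degree bound is the new part.

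Purbhoo \cite{Pu} showed that a point outside the amoeba of an ideal is certified by a single lopsided element. Lopsided approximations of coamoebas are studied in \cite{FJ}, and approximations by sums of squares in \cite{TdW}. We obtain an approximation of the coamoeba whose rate is determined up to a logarithm. Let $\mathcal C_k(I)$ be the set of $\varphi\in(\R/2\pi\Z)^n$ for which no $f\in I$ of degree at most $k$ makes $f(e^{i\varphi}x)$ positive.

\begin{cor}
Suppose that $\V_{\C^*}(I)\neq\emptyset$ and $k\geq2$. In the maximum norm, $\mathcal C_k(I)$ contains every point at distance less than $\pi/(2k)$ from the coamoeba of $I$, and it contains no point at distance more than $C(\log 10k)^C/k$.
\end{cor}

\begin{proof}
The distance from $\varphi$ to the coamoeba is the angle of the ideal $\{f(e^{i\varphi}x):f\in I\}$. Apply Proposition~\ref{lower} and Theorem~\ref{main} to that ideal, noting that $L\leq\log10k$ when $\theta\geq1/k$.
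\end{proof}

The coordinates may be replaced by arbitrary polynomials. The identity in the next corollary certifies that $\{x\in\V(I)\cap\R^n:g_1(x)>0,\hdots,g_s(x)>0\}$ is empty. It uses no sums of squares and requires no compactness.

\begin{cor}
Let $I\subset\R[x_1,\hdots,x_n]$, let $g=(g_1,\hdots,g_s)$ be real polynomials, and let $0<\theta\leq1$. Suppose that every point of $g(\V(I))\cap(\C^*)^s$ has angle at least $\theta$. Then $P(g_1,\hdots,g_s)\in I$ for a positive polynomial $P$ of degree at most $CL^C/\theta$, where $C$ depends only on $n$, $s$ and $d$.
\end{cor}

\begin{proof}
We may assume that $\V(I)\neq\emptyset$. The closure of $g(\V(I))$ is a variety of bounded degree whose points in the torus have angle at least $\theta$. By Lemma~\ref{hyper} it is cut out in bounded degree. So a positive polynomial $P$ of the stated degree vanishes on it, and a bounded power of $P(g)$ lies in $I$.
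\end{proof}

\subsection*{Example: Little cancellation}
The angle can be estimated from real data. Suppose that a nonzero real polynomial $f=\sum f_\alpha x^\alpha$ satisfies $f(r)\geq\epsilon\sum|f_\alpha|r^\alpha$ for all $r\in\R_{>0}^n$, where $0<\epsilon\leq1$. If $z=re^{i\varphi}$ has angle $\gamma$, then
\[
\re f(z)=\sum f_\alpha r^\alpha\cos(\alpha\cdot\varphi)\geq\bigl(\epsilon-\tfrac12d^2\gamma^2\bigr)\sum|f_\alpha|r^\alpha.
\]
So $\theta(\langle f\rangle)\geq\sqrt{2\epsilon}/d$, and $f$ has a positive multiple of degree at most $C\epsilon^{-1/2}\log^C(10/\epsilon)$. This holds for every Newton polytope of degree at most $d$, and for coefficients of any relative sizes.

\subsection*{Example: Many variables}
Let $0<\theta<\pi/2$ and $0<\epsilon\leq1$. Put $y_1=e^{-i\theta}x_1-2$, $y_j=(x_j-1)/\epsilon$ for $2\leq j\leq n$, and $y_{n+1}=0$. Let $I_\epsilon$ be generated by the $n$ quadrics $y_{j+1}-2y_j^2+1$. Its zeros correspond to the $2^n$ roots $y_1$ of the Chebyshev polynomial of degree $2^n$, and at each of them all $y_j$ lie in $(-1,1)$. Thus $\arg x_1=\theta$, the other coordinates are positive, and $\theta(I_\epsilon)=\theta$.

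Suppose that $D(I_\epsilon)\leq k$ along a sequence $\epsilon\to0$. Normalize the certificates, pass to a limit, and set $x_2=\cdots=x_n=1$. We obtain a positive polynomial in one variable, of degree at most $k$, with $2^{n+1}$ roots of argument $\pm\theta$. By Obrechkoff's theorem \cite{O}, such a polynomial has at most $2\theta k/\pi$ nonzero roots in the sector $|\arg x|\leq\theta$. Hence
\[
D(I_\epsilon)\geq2^n\pi/\theta\qquad\text{for all small }\epsilon.
\]
So even for quadrics, the upper bound in Theorem~\ref{main} must grow at least exponentially with the number of variables.

\end{document}
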